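\documentclass[11pt,a4paper]{article}
\usepackage[text={16.5cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\begin{document}

\title{Volumes of lightlike polyhedra and a sharp isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Meusburger--Scarinci volume formula for lightlike tetrahedra to all compact convex polyhedra with lightlike faces in 3d anti-de Sitter, Minkowski and de Sitter space. We then determine the largest volume of such a polyhedron for a given total edge length. In all three geometries, and with no restriction on the number of faces, the unique maximizer is the lightlike tetrahedron with four equal edges. The bound extends to all convex bodies cut out by lightlike planes. In Minkowski space it reads $\vol\le P^3/96$, where $P$ is the length of the curve along which the future and past boundaries meet. In particular, the round causal diamond is not extremal.
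\end{abstract}

\section{Introduction}

\paragraph{Lightlike tetrahedra}
Let $\X_\Lambda$ be 3d anti-de Sitter, Minkowski or de Sitter space, of curvature $\Lambda=-1,0,1$. Meusburger and Scarinci \cite{MS} studied the tetrahedra in $\X_\Lambda$ whose faces are lightlike, and identified them as the projective duals of Danciger's ideal tetrahedra \cite{Da}. Opposite edges of a lightlike tetrahedron $L$ have equal lengths $\alpha$, $\beta$ and $\alpha+\beta=-\gamma$, and these lengths determine $L$. By \cite[Theorem 5.2]{MS},
\begin{equation}\label{eq:MS}
\vol(L)=\frac1\Lambda\sum_{\theta=\alpha,\beta,\gamma}\Big(\tfrac12\Cl_\Lambda(2\theta)+\theta\log|s_\Lambda(\theta)|\Big)\quad(\Lambda=\pm1),
\qquad \vol(L)=-\frac{\alpha\beta\gamma}3\quad(\Lambda=0).
\end{equation}
Here $s_\Lambda(\theta)$ is $\sinh\theta$, $\theta$ or $\sin\theta$ for $\Lambda=-1,0,1$, and $\Cl_\Lambda(\theta)=-\int_0^\theta\log|2s_\Lambda(u/2)|\,du$ is the generalized Clausen function. We also write $c_\Lambda=s_\Lambda'$ and $t_\Lambda=s_\Lambda/c_\Lambda$.

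\paragraph{Lightlike polyhedra}
Polytopes with more lightlike faces have appeared in two settings. Neiman \cite{Ne} described several families in 4d Minkowski space, including their volumes. Chen and Schlenker \cite{CS} classified the polyhedra weakly inscribed in a sphere by their dihedral angles; the duals of lightlike polyhedra in de Sitter space are among these. Formula \eqref{eq:MS}, however, is obtained by an explicit integration in coordinates adapted to a tetrahedron. This leaves open

{\bf Question 1:} Does \eqref{eq:MS} extend to convex polyhedra with any number of lightlike faces?

\paragraph{Extremal volumes}
One use of a volume formula is to find extremal shapes. The Milnor--Lobachevsky formula shows that the regular ideal tetrahedron is the largest tetrahedron in hyperbolic space \cite{Mi}. Such problems become harder when the combinatorial type may vary. An example is Melzak's problem \cite{Me} of maximizing the volume of a convex Euclidean polyhedron of given total edge length, where the conjectured answer is a triangular prism.

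For lightlike polyhedra, Melzak's problem is an isoperimetric problem. Their future and past boundaries meet in a closed spacelike curve, the \emph{equator}, and the total edge length is twice the length $P$ of this curve. Le \cite{Le} proved that the round causal diamond has the largest volume for given perimeter among the domains of dependence of finite lightcones in Minkowski space. Hu, Ma and Zhang \cite{HMZ} recently studied more general curves and submanifolds of Minkowski space, supported at each point by two lightlike hyperplanes, and asked which classical geometric inequalities extend to them. We are led to

{\bf Question 2:} Which convex body with lightlike boundary has the largest volume for given $P$?

\paragraph{Volumes of lightlike polyhedra}
We answer both questions for all three values of $\Lambda$. Theorem \ref{thm:formula} expresses the volume of any lightlike polyhedron as a sum over its edges. The summands consist of generalized Clausen functions and elementary terms for $\Lambda=\pm1$, and are elementary for $\Lambda=0$. The case of four faces gives a short proof of \eqref{eq:MS}.

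Our main result, Theorem \ref{thm:main}, is that every compact convex body $K\subset\X_\Lambda$ cut out by lightlike planes satisfies
\begin{equation}\label{eq:V}
\vol(K)\le V_\Lambda(P):=\int_0^{P/4}2\theta\,t_\Lambda(\theta)\,d\theta .
\end{equation}
The right-hand side is the volume \eqref{eq:MS} for $\alpha=\beta=P/4$. The bound is therefore sharp for every possible value of $P$, and we show that this tetrahedron is the only polyhedron that attains it. We do not discuss equality for bodies that are not polyhedra. For $\Lambda=0$ the bound is $P^3/96$, whereas a round diamond has the smaller volume $P^3/(12\pi^2)$.

The proof describes each past face by its height function. We show that a positive combination of translates of these functions is supported on an interval of length $P/2$, and that the contributions of all vertices off the equator cancel in it (Proposition \ref{prop:super}). The coefficients come from a Ptolemy recursion, as for Penner's $\lambda$-lengths \cite{Pe}, and their positivity is of the kind familiar from cluster algebras \cite{FZ}. It follows that, unless the polyhedron is the extremal tetrahedron, one of its faces can be pushed inwards so as to increase $\vol-V_\Lambda(P)$.

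\tableofcontents

\section{Lightlike planes in Lorentzian 3d geometries}

This section fixes coordinates on lightlike planes and describes three such planes through a common point. All formulas hold for $\Lambda=-1,0,1$ simultaneously.

\subsection{Models and linear functions}

We use the models
\[
\X_\Lambda=\{x\in\R^4\mid x_2^2+\Lambda(-x_1^2+x_3^2+x_4^2)=1\},\qquad
(\cdot,\cdot)=-dx_1^2+\Lambda\,dx_2^2+dx_3^2+dx_4^2,
\]
keeping only the component $x_2=1$ for $\Lambda=0$, and we fix a time orientation. For $\Lambda=\pm1$ these are double covers of the projective models in \cite{MS}, and convex sets lift to them.

On the linear functions $n(x)=-y_1x_1+y_2x_2+y_3x_3+y_4x_4$ consider the form $\langle n,n\rangle=-y_1^2+\Lambda y_2^2+y_3^2+y_4^2$. With the gradient $\nabla$ of $\X_\Lambda$ and $\Box=\operatorname{div}\nabla$, one has
\begin{equation}\label{eq:lin}
\nabla n=(y_1,\Lambda y_2,y_3,y_4)-\Lambda n\,x,\qquad
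(\nabla n,\nabla n')=\langle n,n'\rangle-\Lambda nn',\qquad \Box n=-3\Lambda n.
\end{equation}
We call $n$ \emph{lightlike} if it is not constant on $\X_\Lambda$ and $\langle n,n\rangle=0$. The lightlike planes are the components of the zero sets of these functions.

Let $f$ be a lightlike plane with defining function $n_f$. By \eqref{eq:lin}, the gradient $\nabla n_f$ is a constant lightlike vector along $f$. Let $N_f=\pm\nabla n_f$ be future directed. No multiple of $N_f$ is a point of $\X_\Lambda$. Spacelike geodesics of unit speed satisfy $x''+\Lambda x=0$. If $x(s)$ is such a geodesic in $f$, then
\[
(s,\rho)\mapsto x(s)+\rho N_f
\]
parametrizes $f$, with $s$ taken modulo $2\pi$ if $\Lambda=1$. The induced metric is $ds^2$, and the spacelike geodesics in $f$ are the graphs of the solutions of $\rho''+\Lambda\rho=0$. We call $\rho'$ their \emph{slope}. Since $dn_f=\pm(N_f,\cdot)$, the volume density of $\X_\Lambda$ at points of $f$ is
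\begin{equation}\label{eq:density}
|dn_f\wedge ds\wedge d\rho| .
\end{equation}

\subsection{Three planes through a point}

For two lightlike planes $a,b$ with chosen defining functions we put $\lambda_{ab}=(|\langle n_a,n_b\rangle|/2)^{1/2}$. Let $[\cdot,\cdot]$ be the determinant on $\R^2$. In an orthonormal basis of $T_x\X_\Lambda$ whose first vector is future directed, set
\[
Q(\xi,\zeta)=(\xi_1\zeta_1+\xi_2\zeta_2,\ \xi_1\zeta_1-\xi_2\zeta_2,\ \xi_1\zeta_2+\xi_2\zeta_1),\qquad \xi,\zeta\in\R^2 .
\]
Then $(Q(\xi,\zeta),Q(\xi',\zeta'))=-[\xi,\xi'][\zeta,\zeta']-[\xi,\zeta'][\zeta,\xi']$. For each lightlike plane $a$ through $x$ there is $\xi_a\in\R^2$, unique up to sign, with $N_a=Q(\xi_a,\xi_a)$. This identifies the circle of lightlike directions at $x$ with $\R\mathrm P^1$. Moreover $\lambda_{ab}=|[\xi_a,\xi_b]|$, which is positive for distinct planes through $x$.

\begin{lemma}\label{lem:three}
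Let $f,a,b$ be distinct lightlike planes through $x$, and put
\[
k^f_{ab}=\frac{\lambda_{ab}}{\lambda_{fa}\lambda_{fb}} .
\]
The slopes at $x$ of the geodesics $f\cap a$ and $f\cap b$ in $f$ differ by $\pm k^f_{ab}$. A unit tangent vector $T$ of $a\cap b$ at $x$ satisfies $|dn_f(T)|=2/k^f_{ab}$.
\end{lemma}

\begin{proof}
The vector $T_{ab}=Q(\xi_a,\xi_b)/[\xi_a,\xi_b]$ is a spacelike unit vector orthogonal to $N_a$ and $N_b$. The Pl\"ucker relation
\begin{equation}\label{eq:plucker}
[\xi_a,\xi_b]\,\xi_f=[\xi_f,\xi_b]\,\xi_a-[\xi_f,\xi_a]\,\xi_b
\end{equation}
gives $T_{fa}-T_{fb}=\pm k^f_{ab}N_f$, which is the first claim. The second follows from $(N_f,T_{ab})=-2[\xi_f,\xi_a][\xi_f,\xi_b]/[\xi_a,\xi_b]$.
\end{proof}

\section{Lightlike polyhedra}

We now show that the edges of a lightlike polyhedron form a closed polygon and two trees, and that the length of the polygon is continuous under limits.

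\subsection{Equator and ridges}

\begin{definition}\label{def:body}
Let $C\subset\R^4$ be a closed convex cone with non-empty interior that contains no line and all of whose rays meet $\X_\Lambda$. The compact set $K=C\cap\X_\Lambda$ is a \emph{lightlike body} if $C$ is an intersection of half-spaces $\{n\ge0\}$ with $n$ lightlike. It is a \emph{lightlike polyhedron} if finitely many half-spaces suffice.
\end{definition}

Defining functions of supporting planes are always taken non-negative on $K$. A lightlike supporting plane or face is called \emph{past} if its defining function increases towards the future, and \emph{future} otherwise. The \emph{equator} $\Gamma$ is the set of points of $K$ that lie on both a past and a future supporting plane. Its length is denoted by $P=P(K)$.

For a polyhedron $L$, let $\partial^-L$ and $\partial^+L$ be the unions of the past and of the future faces. Every supporting function at a point is a non-negative combination of those of the faces through it, so $\Gamma=\partial^-L\cap\partial^+L$. An edge between two past faces is a \emph{past ridge}, and an edge between two future faces is a \emph{future ridge}. Their unions are denoted by $S^-$ and $S^+$. We write $l_e$ for the length of an edge $e$, and put $\eta_e=1$ if $e\subset\Gamma$ and $\eta_e=-1$ if $e$ is a ridge.

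For $\Lambda=1$ the following description is known in dual form \cite{CS}. A 4d version of \eqref{eq:face} appears in \cite{Ne}.

\begin{proposition}\label{prop:structure}
Let $L$ be a lightlike polyhedron.
\begin{enumerate}
\item Each face $f$ is a region $\rho_-(s)\le\rho\le\rho_+(s)$ over a compact interval, of length less than $\pi$ if $\Lambda=1$. The two graphs are piecewise geodesic and meet exactly at their endpoints. If $f$ is past, the upper graph is $f\cap\Gamma$ and the lower graph consists of ridges. If $f$ is future, the roles are exchanged. In particular,
\begin{equation}\label{eq:face}
\sum_{e\subset f}\eta_el_e=0 .
\end{equation}
\item The equator is a simple closed polygon that bounds the discs $\partial^\pm L$. Each of its vertices lies on at most two past and at most two future faces.
\item $S^-$ and $S^+$ are trees of length $P/2$, and each meets $\Gamma$ exactly in its leaves.
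\end{enumerate}
\end{proposition}

\begin{proof}
1. Distinct lightlike planes meet in spacelike geodesics, so all edges are spacelike. The cone over $f$ contains no line and meets $\R N_f$ only in $0$. Its image modulo $N_f$ therefore contains no line, which gives the interval for $s$. By convexity, $f$ is the region between two graphs. At each inner vertex of the upper graph the slope jumps down, and at each inner vertex of the lower graph it jumps up.

If $f\cap a$ is an edge of the upper graph, then $n_a$ decreases along $N_f$. The lightlike covector $dn_a$ has only one sign on the future cone, so $a$ is a future face. Likewise, the edges of the lower graph are shared with past faces. Suppose that $f$ is past and that a point $x\in f$ lies on a future face $a$. Then $n_a(x+\rho N_f)<0$ for $\rho>0$, so $x$ is on the upper graph. The case of a future face is symmetric. Both graphs have the length of the interval, which gives \eqref{eq:face}.

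2. At a vertex, the covectors $dn_f$ span the extreme rays of the dual of the tangent cone, in the cyclic order of the faces. Their values on a timelike vector change sign at most twice. So the past faces at a vertex are consecutive, as are the future faces, and $\partial^\pm L$ are surfaces with boundary $\Gamma$.

Choose a future directed timelike vector field none of whose half-orbits stays in $L$. One can take $\pm\nabla x_1$ for $\Lambda\ge0$. For $\Lambda=-1$ one can take the rotation in the $(x_1,x_2)$-plane, whose orbits contain antipodal points. The field points strictly inwards along past faces and strictly outwards along future faces. Following it until it first meets $\partial^+L$ defines a continuous retraction $L\to\partial^+L$. Hence $\partial^+L$ is contractible and thus a disc, and so is $\partial^-L$. By part 1, each face through a vertex of $\Gamma$ contains one of the two edges of $\Gamma$ at that vertex. This gives the last claim.

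3. Sliding along lightlike geodesics retracts $\partial^-L$ onto $S^-$, so $S^-$ is a tree. By part 2 its vertices on $\Gamma$ are leaves, and its other vertices have valence at least three. Summing \eqref{eq:face} over the past faces shows that its length is $P/2$. The same arguments apply to $S^+$.
\end{proof}

Thus the total edge length of $L$ is $2P$. A lightlike polyhedron with four faces has two past and two future faces. All its vertices lie on $\Gamma$, so every direction that points from a vertex into the interior is spacelike. These polyhedra are therefore the lightlike tetrahedra of \cite{MS}. Their equator has edge lengths $\alpha,\beta,\alpha,\beta$, and their two ridges have length $\alpha+\beta$. By \cite[Proposition 4.4, Corollary 4.5]{MS} there is exactly one such tetrahedron up to isometry for all $\alpha,\beta>0$, subject to $\alpha+\beta<\pi$ if $\Lambda=1$.

\subsection{Limits of lightlike polyhedra}

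In Minkowski space, a continuity statement of the following kind is proved in \cite{HMZ}. We give an argument that covers all $\Lambda$.

\begin{lemma}\label{lem:cont}
Suppose that lightlike polyhedra $L_k$ converge to a lightlike body $K$ in the Hausdorff topology. Then the equator of $K$ is a Lipschitz curve, spacelike almost everywhere, and $P(L_k)\to P(K)$.
\end{lemma}

\begin{proof}
We work in an affine chart of $\R\mathrm P^3$ that contains $K$. Let $\Gamma_k$ and $\Gamma$ be the equators. Limits of points of $\Gamma_k$ lie in $\Gamma$. It therefore suffices to show that the length measures converge weakly near each $x\in\Gamma$.

Choose affine coordinates $(t,u,w)$ centred at $x$ such that $\partial_t$ is future directed timelike at $x$ and the positive $w$-axis meets the interior of $K$. Near $x$, the bodies lie above the graphs $w=\phi_k(t,u)$ and $w=\phi(t,u)$ of uniformly Lipschitz convex functions, with $\phi_k\to\phi$ uniformly. As $\partial_t$ is timelike, there is $c>0$ such that, near $x$, future supporting planes have $t$-slope at least $c$ and past ones have $t$-slope at most $-c$.

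In particular $\phi(t,0)\ge c|t|$. For small $|u|$ and large $k$, the function $\phi_k(\cdot,u)$ thus has a unique minimum, away from which it grows at rate at least $c$. The same follows for $\phi(\cdot,u)$. The points over these minima are exactly the points of the equators. We obtain local parametrizations with $\Gamma_k(u)\to\Gamma(u)$. The derivative $\Gamma_k'(u)$ lies in two planes of bounded slopes whose $t$-slopes differ by at least $2c$. Hence the curves $\Gamma_k$ are uniformly Lipschitz, and $\Gamma$ is Lipschitz.

Let $u$ be a parameter at which all these curves are differentiable. Any limit of the two planes at $\Gamma_k(u)$ is a pair of distinct lightlike supporting planes of $K$ at $\Gamma(u)$, and both contain $\Gamma'(u)$. Therefore $\Gamma'(u)$ is spacelike and $\Gamma_k'(u)\to\Gamma'(u)$. Dominated convergence completes the proof.
\end{proof}

\section{Volumes of lightlike polyhedra}

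In this section we reduce the volume to integrals over edges and evaluate them. The starting point is Green's formula for a domain with lightlike boundary, see for instance \cite[Appendix]{BW}. For a polyhedron, the boundary term can be integrated once more.

\begin{proposition}\label{prop:green}
For every function $F$ that is smooth near a lightlike polyhedron $L$,
\[
\int_L\Box F\,d\!\vol=2\sum_e\eta_e\int_eF\,ds .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:density}, the outward flux of $\nabla F$ through a face $f$ is $-\int_fdF(\nabla n_f)\,d\rho\,ds$. We have $\nabla n_f=-\partial_\rho$ on past faces and $\nabla n_f=\partial_\rho$ on future faces. Integrating over $\rho$ and using Proposition \ref{prop:structure}, we find in both cases that the flux equals $\sum_{e\subset f}\eta_e\int_eF\,ds$. Each edge lies on two faces.
\end{proof}

Let $\Lambda=\pm1$ and fix a face $f$. On an edge $e\not\subset f$, the function $n_f$ is a non-zero, non-negative solution of $\ddot n+\Lambda n=0$. Hence there are an arc length parameter $t\in[t_e,t_e+l_e]$ and a constant $C_e>0$ for which $n_f$ has one of the forms below. The last two occur only for $\Lambda=-1$. We define $\Psi_e$ accordingly:
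\[
\begin{array}{lll}
n_f=2C_e\,s_\Lambda(t), &\qquad& \Psi_e(t)=\tfrac12\Cl_\Lambda(2t),\\[2pt]
n_f=2C_e\cosh t, && \Psi_e(t)=\tfrac14\Cl_\Lambda(4t)-\tfrac12\Cl_\Lambda(2t),\\[2pt]
n_f=C_e\exp t, && \Psi_e(t)=-\tfrac12t^2 .
\end{array}
\]

\begin{theorem}\label{thm:formula}
The volume of a lightlike polyhedron $L\subset\X_\Lambda$ is
\begin{align*}
\vol(L)&=\frac1\Lambda\sum_{e\not\subset f}\eta_e\Big(\Psi_e(t_e+l_e)-\Psi_e(t_e)-l_e\log C_e\Big), &&\Lambda=\pm1,\\
\vol(L)&=\frac16\sum_e\eta_el_e\Big(\mathsf q(x_e)+\mathsf q(x_e')-\frac{l_e^2}3\Big), &&\Lambda=0,
\end{align*}
where $x_e,x_e'$ are the endpoints of $e$ and $\mathsf q(x)=-x_1^2+x_3^2+x_4^2$.
\end{theorem}

\begin{proof}
For $\Lambda=\pm1$ we apply Proposition \ref{prop:green} to $F=\log(n_f+\varepsilon)$. This function is constant on $f$, so the edges of $f$ cancel by \eqref{eq:face}. By \eqref{eq:lin},
\[
\Box F=-\frac{3\Lambda n_f}{n_f+\varepsilon}+\frac{\Lambda n_f^2}{(n_f+\varepsilon)^2},
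\]
which tends boundedly to $-2\Lambda$ on $L\setminus f$ as $\varepsilon\to0$. Hence
\[
\Lambda\vol(L)=-\sum_{e\not\subset f}\eta_e\int_e\log n_f\,ds .
\]
In each of the three cases $-\log n_f=\Psi_e'-\log C_e$, and the first formula follows.

For $\Lambda=0$ we take $F=\mathsf q$. Then $\Box F=6$ and $\int_eF\,ds=\frac12l_e(\mathsf q(x_e)+\mathsf q(x_e'))-\frac16l_e^3$.
\end{proof}

The logarithmic terms usually have a form that does not refer to $f$. For an edge $e=a\cap b$ we write $\lambda_e=\lambda_{ab}$.

\begin{corollary}
Let $\Lambda=\pm1$ and suppose that $\lambda_{fa}\neq0$ for all faces $a\neq f$, as is always the case for $\Lambda=1$. Then
\[
\Lambda\vol(L)=\sum_{e\not\subset f}\eta_e\big(\Psi_e(t_e+l_e)-\Psi_e(t_e)\big)+\sum_e\eta_el_e\log\lambda_e .
\]
\end{corollary}

\begin{proof}
Along $e=a\cap b$, expand $\nabla n_f$ in terms of the unit tangent, $\nabla n_a$ and $\nabla n_b$. Then \eqref{eq:lin} gives $\dot n_f^2+\Lambda n_f^2=-2\langle n_f,n_a\rangle\langle n_f,n_b\rangle/\langle n_a,n_b\rangle$. So the exponential case does not occur, and $C_e=\lambda_{fa}\lambda_{fb}/\lambda_{ab}$. Insert this in Theorem \ref{thm:formula} and apply \eqref{eq:face} to each face $a\ne f$.
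\end{proof}

For a tetrahedron with $\Lambda=\pm1$, normalize $n_f=1$ at the vertex opposite $f$. The three edges at this vertex have lengths $\alpha,\beta,\alpha+\beta$ and signs $+,+,-$, with $t_e=0$ and $C_e=1/(2s_\Lambda(l_e))$. Theorem \ref{thm:formula} then reduces to \eqref{eq:MS}. For $\Lambda=0$ the terms with $\mathsf q$ cancel at each vertex, leaving $\frac19((\alpha+\beta)^3-\alpha^3-\beta^3)=\frac13\alpha\beta(\alpha+\beta)$.

For $\alpha=\beta$, the derivative of \eqref{eq:MS} with respect to $\alpha$ is $2\alpha\,t_\Lambda(\alpha)$. This tetrahedron has $P=4\alpha$, so its volume is the function $V_\Lambda(P)$ from \eqref{eq:V}. We record that
\begin{equation}\label{eq:Vprime}
V_\Lambda'(P)=\frac P8\,t_\Lambda\Big(\frac P4\Big).
\end{equation}

\section{Lightlike bodies of maximal volume}

In this section we prove the bound \eqref{eq:V}. We first compute the effect of moving one face and then combine the results for all past faces.

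Let $L$ be a lightlike polyhedron and put $m=P/2$. Parametrize the equator by arc length as $\Gamma(s)$, $0\le s\le 2m$, starting at any leaf of $S^-$. The past faces $f_1,\dots,f_q$ meet it in consecutive intervals $[\sigma_{j-1},\sigma_j]$, where $0=\sigma_0<\dots<\sigma_q=2m$ and $q\geq2$. On $f_j$ we use the coordinate $s=s_j$ that agrees with this parameter, and we abbreviate $\lambda_{ij}=\lambda_{f_if_j}$.

The \emph{height function} of $f_j$ is $r_j=\rho_+-\rho_-$, extended by zero to a continuous function on $\R$. We also associate to $f_j$ the measure
\begin{equation}\label{eq:mu}
\mu_j=\sum k^{f_j}_{ab}\,\delta_s ,
\end{equation}
where the sum runs over all $s\in(\sigma_{j-1},\sigma_j]$ such that $\Gamma(s)$ lies on two future faces $a,b$. These points are leaves of $S^+$, and each leaf of $S^+$ contributes to exactly one $\mu_j$.

\subsection{Moving a face}

\begin{lemma}\label{lem:move}
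Let $h$ be a solution of $h''+\Lambda h=0$ that is positive on $[\sigma_{j-1},\sigma_j]$. For small $\varepsilon>0$ there are lightlike polyhedra $L_\varepsilon\subset L$, with no more faces than $L$, such that
\[
\vol(L_\varepsilon)=\vol(L)-\varepsilon\int h\,r_j\,ds+o(\varepsilon),\qquad
P(L_\varepsilon)\le P(L)-\varepsilon\int h\,d\mu_j+o(\varepsilon).
\]
\end{lemma}

\begin{proof}
Write $n=n_{f_j}$ and $N=N_{f_j}$, and let $x(s)$ be the geodesic $\rho=0$ in the plane of $f_j$. Choose a linear function $\tilde h$ with values $h(0),h'(0),0$ on the independent vectors $x(0),x'(0),N$. Then $\tilde h=h(s_j)$ on $f_j$, and $\langle\tilde h,n\rangle=\pm\tilde h(N)=0$. The lightlike functions form a smooth hypersurface whose tangent space at $n$ is $n^\perp$. So there are lightlike functions $n_\varepsilon=n-\varepsilon\tilde h+O(\varepsilon^2)$.

Put $L_\varepsilon=L\cap\{n_\varepsilon\ge0\}$. Since $n_\varepsilon<0$ on $f_j$, this replaces $f_j$ by one new past face. The expansion of the volume follows from \eqref{eq:density}. The future ridges of $L_\varepsilon$ form the set $S^+\cap L_\varepsilon$. By Lemma \ref{lem:three}, at each leaf $\Gamma(s)$ that occurs in \eqref{eq:mu} the tree $S^+$ loses a segment of length $\frac12\varepsilon h(s)k^{f_j}_{ab}+o(\varepsilon)$. As $P$ is twice the length of this tree, the second claim follows.
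\end{proof}

\subsection{Superposition of the past faces}

Let $\mathcal R$ be the algebra of finite real combinations of Dirac measures on $\R$ under convolution. We write $z^s$ for $\delta_s$, so that $z^sz^{s'}=z^{s+s'}$. The algebra acts on functions by convolution, with $z^s$ acting as translation by $s$. Derivatives below are taken in the sense of distributions.

\begin{proposition}\label{prop:super}
For a suitable scaling of the functions $n_{f_j}$ there are non-zero $W_1,\dots,W_{q-1}\in\mathcal R$ with non-negative coefficients and $W_1=1$, such that
\[
r=\sum_{j<q}W_jr_j,\qquad\mu=\sum_{j<q}W_j\mu_j
\]
satisfy
\begin{equation}\label{eq:super}
r''+\Lambda r=r_1'(0^+)\,\delta_0+\lambda_{1q}^{-1}\,\delta_m-\mu .
\end{equation}
All translates of the $r_j$ that occur in $r$ are supported in $[0,m]$, and $\mu$ is supported in $(0,m]$.
\end{proposition}

\begin{proof}
\emph{Step 1: a single face.} For $j<q$, let $a_j$ be the future face containing the edge of $\Gamma$ that starts at $\Gamma(\sigma_j)$. Rescale $n_{f_2},\dots,n_{f_q}$ in turn so that $\lambda_{a_jf_j}=\lambda_{a_jf_{j+1}}$. Then
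\begin{equation}\label{eq:corner}
k^{f_j}_{a_jf_{j+1}}=k^{f_{j+1}}_{a_jf_j}=\lambda_{j,j+1}^{-1}.
\end{equation}
Let $\tau_j=\sum_vk^{f_j}_{ab}\,z^{s_j(v)}$. Here $v$ runs over the inner vertices of the lower graph of $f_j$, and $a,b$ are the two faces adjacent to $f_j$ at $v$. We claim that for $j<q$
\begin{equation}\label{eq:single}
r_j''+\Lambda r_j=r_j'(\sigma_{j-1}^+)\,z^{\sigma_{j-1}}+\lambda_{j,j+1}^{-1}\,z^{\sigma_j}-\tau_j-\mu_j .
\end{equation}
The left side consists of the jumps of $r_j'$. In the interior of the interval these are given by Lemma \ref{lem:three}. At $\sigma_j$, let $p_+<p_-$ be the final slopes of the upper and lower graph, and let $p$ be the slope of the intersection of the planes of $a_j$ and $f_j$. The face lies below this geodesic, so $p\le p_+$. By Lemma \ref{lem:three} and \eqref{eq:corner}, the jump of $r_j'$ at $\sigma_j$ is
\[
p_--p_+=(p_--p)-(p_+-p)=\lambda_{j,j+1}^{-1}-\mu_j(\{\sigma_j\}).
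\]
This proves \eqref{eq:single}. Equation \eqref{eq:corner} also gives $r_j'(\sigma_{j-1}^+)=\lambda_{j-1,j}^{-1}$ for $j\ge2$.

\emph{Step 2: the coefficients.} Root the planar tree $S^-$ at the leaf $\Gamma(0)$. The ridge at the root separates $f_1$ and $f_q$, and we put $W_1=1$ and $W_q=0$. The remaining $W_j$ are defined by moving away from the root.

Let $v$ be an inner vertex of $S^-$, on the faces with indices $j_1<\dots<j_d$. This is the cyclic order of these faces around $v$, and the ridge leading towards the root separates $f_{j_1}$ and $f_{j_d}$. So $W_{j_1}$ and $W_{j_d}$ are already defined, whereas for each of the other faces $v$ is the vertex closest to the root.

The lightlike covectors $dn_{f_{j_i}}$ lie on one half of the lightcone at $v$ and span the extreme rays of a convex cone. Their cyclic order on this cone is thus their order on the circle of lightlike directions. Hence we can choose the signs of the vectors $\xi_i=\xi_{f_{j_i}}$ at $v$ so that all $[\xi_i,\xi_{i'}]$ with $i<i'$ have the same sign. Then $\xi_2,\dots,\xi_{d-1}$ are combinations of $\xi_1$ and $\xi_d$ with positive coefficients. There is a unique linear map $\omega:\R^2\to\mathcal R$ such that
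\begin{equation}\label{eq:omega}
\omega(\xi_i)=z^{s_{j_i}(v)/2}\,W_{j_i}
\end{equation}
holds for $i=1$ and $i=d$. We define $W_{j_2},\dots,W_{j_{d-1}}$ by the same equation. By induction, all $W_j$ with $j<q$ are non-zero and have non-negative coefficients.

\emph{Step 3: cancellation.} Orient the disc $\partial^-L$ so that $\Gamma(s)$ is its oriented boundary. The oriented boundary of $f_j$ runs along the lower graph with $s_j$ decreasing at unit speed. Two faces induce opposite orientations on a common ridge $e=f_i\cap f_j$, so $s_i+s_j$ is constant along $e$. We may therefore put
\[
B_e=\lambda_{ij}^{-1}\,z^{(s_i+s_j)/2}\,(W_i+W_j).
\]
At a vertex $v$ as in Step 2, set $\xi_0=-\xi_d$ and $\xi_{d+1}=-\xi_1$. Let $k_i$ be the coefficient with which $v$ occurs in $\tau_{j_i}$. Relation \eqref{eq:plucker} gives
\[
k_i\,\xi_i=\frac{\xi_{i-1}}{|[\xi_{i-1},\xi_i]|}+\frac{\xi_{i+1}}{|[\xi_i,\xi_{i+1}]|},\qquad i=1,\dots,d .
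\]
Apply $\omega$, multiply by $z^{s_{j_i}(v)/2}$ and sum over $i$. By \eqref{eq:omega} we obtain
\[
\sum_{i=1}^dk_i\,z^{s_{j_i}(v)}\,W_{j_i}=\sum_{e\ni v,\ e\ne e_v}B_e\;-\;B_{e_v},
\]
where $e_v$ is the ridge from $v$ towards the root. In the sum over all inner vertices, the ridges that join two inner vertices cancel. The ridge at the leaf $\Gamma(\sigma_j)$ has $s_j+s_{j+1}=2\sigma_j$, and the ridge at the root has $s_1+s_q=2m$. Thus
\begin{equation}\label{eq:telescope}
\sum_{j<q}W_j\tau_j=\sum_{j<q}\lambda_{j,j+1}^{-1}\,z^{\sigma_j}(W_j+W_{j+1})-\lambda_{1q}^{-1}\,z^m .
\end{equation}
This also holds for $q=2$, where $\sigma_1=m$ and both sides vanish.

Now multiply \eqref{eq:single} by $W_j$ and sum over $j<q$. The endpoint terms add up to $r_1'(0^+)z^0$ plus the sum on the right of \eqref{eq:telescope}. Subtracting \eqref{eq:telescope} gives \eqref{eq:super}.

\emph{Step 4: supports.} The function $r$ is a finite positive combination of translates of the $r_j$. So $r'$ has a positive jump at the smallest and at the largest point of the support of $r$. By \eqref{eq:super} these points are $0$ and $m$. Since $\mu_j$ is supported in $(\sigma_{j-1},\sigma_j]$, the measure $\mu$ is supported in $(0,m]$.
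\end{proof}

As a first consequence, $V_\Lambda(P)$ is defined for every lightlike polyhedron. This bound on $P$ corresponds to an angle condition in \cite{CS}.

\begin{corollary}\label{cor:2pi}
For $\Lambda=1$, every lightlike polyhedron has $P<2\pi$.
\end{corollary}

\begin{proof}
Choose the starting point of $\Gamma$ so that $\mu_1\ne0$. As $\sigma_1<\pi$, the measure $\mu$ then has an atom in $(0,\pi)$. If $m\ge\pi$, integrating \eqref{eq:super} gives $r(\pi)=-\int_{(0,\pi)}\sin(\pi-s)\,d\mu(s)<0$. This contradicts $r\geq0$.
\end{proof}

\subsection{The volume bound}

For a lightlike polyhedron we put $\Delta(L)=\vol(L)-V_\Lambda(P(L))$.

\begin{proposition}\label{prop:critical}
Suppose that $\Delta(L')\le\Delta(L)$ for all lightlike polyhedra $L'\subset L$ with no more faces than $L$. Then $L$ is a lightlike tetrahedron with $\alpha=\beta$. In particular, $\Delta(L)=0$.
\end{proposition}

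\begin{proof}
Since $V_\Lambda$ is increasing, the hypothesis and Lemma \ref{lem:move} imply
\begin{equation}\label{eq:EL}
\int h\,r_j\,ds\ \ge\ V_\Lambda'(P)\int h\,d\mu_j
\end{equation}
for every $j$ and every solution $h$ of $h''+\Lambda h=0$ that is positive on $[\sigma_{j-1},\sigma_j]$.

Put $\varphi=s-m/2$. The function $c_\Lambda(\varphi)$ is positive on $[0,m]$; for $\Lambda=1$ this is Corollary \ref{cor:2pi}. We can thus apply \eqref{eq:EL} to each translate in Proposition \ref{prop:super}, with the corresponding translate of $c_\Lambda(\varphi)$ as $h$. Adding the results gives
\begin{equation}\label{eq:lower}
\int c_\Lambda(\varphi)\,r\,ds\ \ge\ V_\Lambda'(P)\int c_\Lambda(\varphi)\,d\mu .
\end{equation}
On the other hand, the function $G=\frac12\varphi\,s_\Lambda(\varphi)-V_\Lambda'(P)\,c_\Lambda(\varphi)$ satisfies $G''+\Lambda G=c_\Lambda(\varphi)$, and by \eqref{eq:Vprime} it vanishes at $s=0$ and $s=m$. Pairing \eqref{eq:super} with $G$ yields
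\begin{equation}\label{eq:identity}
\int c_\Lambda(\varphi)\,r\,ds=V_\Lambda'(P)\int c_\Lambda(\varphi)\,d\mu-\frac12\int\varphi\,s_\Lambda(\varphi)\,d\mu .
\end{equation}
We have $\varphi\,s_\Lambda(\varphi)>0$ for $0<|\varphi|\le m/2$. So \eqref{eq:lower} and \eqref{eq:identity} show that $\mu$ is concentrated at $m/2$, and that every instance of \eqref{eq:EL} we used is an equality. In particular, $\mu_1$ is non-zero and concentrated at $m/2$.

Any past face can be chosen as $f_1$, and the support of $\mu_j$ does not depend on the scaling of the defining functions. Hence each $\mu_j$ is a single atom at $\sigma_{j-1}+m/2$.

Suppose that $q\ge3$. Then a translate of $r_2$ occurs in $r$. The corresponding translate of $\mu_2$ sits at $m/2$, so the support of this translate of $r_2$ starts at $0$. This gives $r'(0^+)>r_1'(0^+)$, contrary to \eqref{eq:super}. Thus $L$ has two past faces, and reversing the time orientation shows that it has two future faces. So $L$ is a tetrahedron, and the vertices of its equator are at $s=0,\frac m2,m,\frac{3m}2$.
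\end{proof}

\begin{theorem}\label{thm:main}
Let $K\subset\X_\Lambda$ be a lightlike body whose equator has length $P$. Then $P<2\pi$ if $\Lambda=1$, and
\[
\vol(K)\le V_\Lambda(P)=
\begin{cases}
\dfrac1\Lambda\Big(\Cl_\Lambda\big(\tfrac P2\big)-\tfrac12\Cl_\Lambda(P)-\tfrac P2\log\big(2c_\Lambda(\tfrac P4)\big)\Big), & \Lambda=\pm1,\\[8pt]
\dfrac{P^3}{96}, & \Lambda=0 .
\end{cases}
\]
A lightlike polyhedron attains equality if and only if it is the lightlike tetrahedron with $\alpha=\beta=P/4$.
\end{theorem}

\begin{proof}
The expression for $V_\Lambda$ is \eqref{eq:MS} with $\alpha=\beta=P/4$, so this tetrahedron attains equality.

Suppose that a lightlike polyhedron $L$ with $M$ faces has $\Delta(L)>0$. Among the lightlike polyhedra in $L$ with at most $M$ faces, choose a sequence $L_k$ along which $\Delta$ tends to its supremum, with $\Delta(L_k)\geq\Delta(L)$. Each $L_k$ is cut out by the defining functions of its faces. We scale these to have Euclidean norm one, and repeat some if necessary to have $M$ of them. After passing to a subsequence, the functions converge and the $L_k$ converge to a convex set $L_\infty\subset L$. It has non-empty interior because $\vol(L_k)\ge\Delta(L)$, and it is therefore cut out by the limit functions. These are lightlike, since they are non-zero, satisfy $\langle n,n\rangle=0$ and vanish somewhere on $L$.

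So $L_\infty$ is a lightlike polyhedron with at most $M$ faces, and by Lemma \ref{lem:cont} it attains the supremum. Proposition \ref{prop:critical} gives $\Delta(L_\infty)=0$, a contradiction. Hence $\Delta\le0$ for all lightlike polyhedra. If $\Delta(L)=0$, then Proposition \ref{prop:critical} applies to $L$ itself, which settles the case of equality.

Finally, let $K$ be any lightlike body. Its cone is the intersection of a sequence of half-spaces as in Definition \ref{def:body}. By compactness, the first $k$ of them define a lightlike polyhedron $L_k$ for all large $k$, and $L_k\to K$. Each further cut creates at most one face. It therefore only truncates one of the trees $S^\pm$, so $P(L_k)$ is non-increasing. The claims for $K$ now follow from those for $L_k$, Corollary \ref{cor:2pi} and Lemma \ref{lem:cont}.
\end{proof}

Since the total edge length is $2P$, the theorem solves the lightlike version of Melzak's problem.

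\begin{corollary}
Among all lightlike polyhedra in $\X_\Lambda$ with total edge length $E$, the tetrahedron with $\alpha=\beta=E/8$ is, up to isometry, the only one of maximal volume. In Minkowski space this volume is $E^3/768$.
\end{corollary}

\begin{remark}
The round causal diamond $|x_1|+(x_3^2+x_4^2)^{1/2}\le R$ in Minkowski space is a lightlike body with $P=2\pi R$ and volume $\frac23\pi R^3=P^3/(12\pi^2)$. The extremal tetrahedron with the same $P$ is larger by the factor $\pi^2/8$. So the extremality of the round diamond in \cite{Le} does not extend to general convex bodies with lightlike boundary.
\end{remark}

\end{document}
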